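\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{\textbf{MODEL-INDEPENDENT BOUNDS ON THE MASS SPECTRUM OF THE
OFF-SHELL ELECTRON}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reaction $\nu_e+n\to e^-+p+\gamma$ is treated with the complete gauge
invariant amplitude and with no model for photon emission by the hadrons. For
a massless electron, all distributions compatible with the elastic form
factors and the Ward identity are found. They give optimal lower bounds on
every part of the $e\gamma$ mass spectrum, at all photon energies and angles.
The optimal bound on the cross section is also obtained for an arbitrary
lepton mass. No such bound holds for the production of heavy neutrinos.
\end{abstract}

The Standard Model places the electron and its neutrino in one weak doublet.
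Sterile neutrinos, which may be heavy, can be added to the model and then take
part in weak reactions through mixing. At energies of a few GeV the charged
current interaction with hadrons is local:
\begin{equation}\label{lag}
L=-\frac{G_F\cos\theta_C}{\sqrt2}\,
\bar e\gamma_\mu(1-\gamma_5)\nu_e\,J^\mu+h.c.
\end{equation}
We keep the first order in $G_F$ and in the electric charge in the amplitude,
and make no approximation for the strong interaction. The nucleons are
unpolarized and have a common mass $M$.

Our subject is the reaction
\begin{equation}\label{reac}
\nu_e(k)+n(p)\to e^-(k')+p(p')+\gamma(r)
\end{equation}
and its distribution in $m_*=\sqrt{(k'+r)^2}$. In the diagram where the
electron radiates, $m_*$ is the mass of the off-shell electron $e^{-*}$.

In ref.~\cite{efr} the cross section of (\ref{reac}) and the mean mass and
angle of $e^{-*}$ were estimated in order of magnitude from that diagram alone.
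It was suggested there that heavy neutrinos with similar masses are produced at
a relative rate $\sim\alpha$. The single diagram, however, is not gauge
invariant, and it interferes with the radiation of the hadrons. The elastic
process fixes the full amplitude for soft photons \cite{low} and for collinear
photons \cite{tom1,tom2}. Hard non-collinear photons accompany from one to
several per cent of the events. They are described in
refs.~\cite{tom1,tom2} by a model with inserted form factors, and the
$\Delta(1232)$ is considered in ref.~\cite{tom3}. In the deeply virtual region
one uses models of generalized parton distributions, and the interference can
lower the rate considerably \cite{cor}.

Here we determine how far such a cancellation can go, whatever the hadrons do.
The main result is the necessary and sufficient condition (\ref{main}). The
bounds (\ref{opt})--(\ref{mean}) follow from it, and
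(\ref{massive})--(\ref{massw}) hold for a massive lepton. To our knowledge
these results are new. The ideas behind them have a history. A local lepton
current produces only finitely many azimuthal harmonics \cite{ly}, and such
harmonics are a standard tool in photon electroproduction \cite{bmk}. The high
partial waves of nucleon scattering have long been taken from the pion pole
\cite{cmms}. Extremal problems for analytic functions \cite{sz} were used to
bound coupling constants in ref.~\cite{mei}. Sums of Born terms at shifted
kinematics, like (\ref{R}) below, are known in the bremsstrahlung of point
particles \cite{calkul}.

We work in the lab system. Let $E$, $E'$, $E_\gamma$ be the energies of the
neutrino, the charged lepton and the photon, let $m$ be the lepton mass, and
put
\[
q=k-k',\quad Q^2=-q^2,\quad \kappa=|\vec q\,|,\quad
\Delta=p'-p,\quad T=-\Delta^2,\quad l=k'+r .
\]
The third axis is directed along $\vec q$, and $a^\pm=a^0\pm a^3$ for any
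vector $a$. The photon has azimuth zero and transverse momentum $r_\perp$. The
two leptons have a common azimuth $\varphi$ and a common transverse momentum
$k_\perp$. The values of $E,T,E_\gamma,\kappa$ fix $E'=E-E_\gamma-T/2M$ and the
polar angles $\theta'$, $\theta_\gamma$ of $\vec k'$, $\vec r$. Only $\varphi$
remains free, and it determines $m_*$. We stay inside the phase space, where
$k_\perp,r_\perp>0$. We write $z=e^{i\varphi}$ and denote the average over
$\varphi$ by $\av{\dots}$.

The phase space element is $dT\,dE_\gamma\,d\kappa\,d\varphi/[16(2\pi)^4ME]$.
If the amplitude is written as $eG_F\cos\theta_C\,A/\sqrt2$, the cross section
is
\begin{equation}\label{cs}
d\sigma=\frac{\alpha}{2\pi}\,{\cal N}\,\|A\|^2\,
dT\,dE_\gamma\,d\kappa\,\frac{d\varphi}{2\pi},\qquad
{\cal N}=\frac{G_F^2\cos^2\theta_C}{128\pi M^2E^2}.
\end{equation}
Here $A$ is regarded as a vector labelled by the polarizations. Its squared
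norm is the sum over the final polarizations, averaged over the neutron spin.
The corresponding scalar product is denoted by $(\cdot,\cdot)$.

For $m=0$ the elastic cross section is $d\sigma_{el}/dT={\cal N}B(E,T)$, where
\cite{ls}
\begin{align}\label{born}
B(E,T)=64M^4\Bigl\{&\eta\bigl[\eta G_M^2-G_E^2+(1+\eta)g_A^2\bigr]
+4\eta\zeta\,g_AG_M\nonumber\\
&+\zeta^2\Bigl[\frac{G_E^2+\eta G_M^2}{1+\eta}+g_A^2\Bigr]\Bigr\}.
\end{align}
In this formula $\eta=T/4M^2$ and $\zeta=E/M-\eta$, while $G_E$, $G_M$, $g_A$
are the isovector and axial form factors at the transfer $T$, with $g_A(0)>0$.
The function $B$ is a quadratic polynomial in $E$. We use it also at negative
$E$, where it describes $e^++n\to\bar\nu_e+p$.

The complete amplitude of (\ref{reac}) has the form
\begin{align}\label{amp}
A={}&\frac{H_\mu}{2k'\cdot r}\,\bar u(k')
\bigl[2k'\cdot\varepsilon^*+(\gamma\cdot\varepsilon^*)(\gamma\cdot r)\bigr]
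\gamma^\mu(1-\gamma_5)u(k)\nonumber\\
&+\varepsilon^*_\nu C^{\nu\mu}\,\bar u(k')\gamma_\mu(1-\gamma_5)u(k),
\qquad\qquad r_\nu C^{\nu\mu}=-H^\mu ,
\end{align}
where $H^\mu=\langle p'|J^\mu|p\rangle$ is the elastic current. The tensor $C$
is the matrix element of the time-ordered product of the electromagnetic and
weak hadronic currents. It includes the nucleon poles, the resonances and all
other intermediate states. It depends on $p,p',r$ and the nucleon spins, and
therefore not on $\varphi$. We call $C$ \emph{admissible} if it obeys the Ward
identity in (\ref{amp}). A bound is called \emph{optimal} if, at the given
$E,T,E_\gamma,\kappa$, some admissible tensor attains it.

Let first $m=0$ and $\theta'\ne\theta_\gamma$. Put
\begin{equation}\label{tau}
\tau=\frac{\tan(\theta_\gamma/2)}{\tan(\theta'/2)},\qquad
\rho=\min(\tau,1/\tau),\qquad \lambda=\frac{k_\perp}{r_\perp}.
\end{equation}
Then $m_*^2=S|1-\rho z|^2$ with $S$ independent of $\varphi$. The mass $m_*$
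varies between
\[
m_\pm=\sqrt S\,(1\pm\rho)
=2\sqrt{E'E_\gamma}\,\Bigl|\sin\frac{\theta'\pm\theta_\gamma}{2}\Bigr| .
\]
Introduce two null vectors $K_\pm$ and two numbers $g_\pm$ by
\[
(K_\pm^+,K_\pm^-,K_\pm^1,K_\pm^2)
=(k^+\tau^{\pm1},\,k^-\tau^{\mp1},\,k_\perp,\,0),\qquad
g_\pm=-\frac{2\Delta\cdot K_\pm}{T}.
\]
The elastic process will enter only through the number
\begin{equation}\label{R}
R=R_++R_-,\qquad
R_\pm=2\lambda\Bigl(\frac{Q^2}{T}\Bigr)^{\pm1}g_\pm^2\,
B\Bigl(\frac{K^0_\pm}{g_\pm},T\Bigr).
\end{equation}
This expression is regular at $g_\pm=0$, since $B$ is quadratic.

Our main statement is the following. \emph{A function $F(\varphi)$ equals
$m_*^2\|A\|^2$ for some admissible tensor if and only if it is a non-negative
trigonometric polynomial $F=\sum_{n=-3}^{3}F_nz^n$ and}
\begin{equation}\label{main}
\rho^3R\le G,\qquad \rho^3\Bigl|\sum_nF_n\tau^n\Bigr|^2\le R\,G,
\end{equation}
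\emph{where}
\begin{equation}\label{G}
G=\exp\av{{\cal P}\ln F},\qquad
{\cal P}=\frac{m_+m_-}{m_*^2}=\frac{1-\rho^2}{|1-\rho z|^2}.
\end{equation}
For $F\equiv0$ we set $G=0$. The weight ${\cal P}$ is the normalized electron
propagator, and it is also the Poisson kernel of the unit disc at the point
$\rho$. In the proof we show that $F$ is the squared norm of a cubic polynomial
in $z$. The elastic current fixes the value of this polynomial at the pole of
the propagator, and nothing else about it.

We begin by reducing (\ref{amp}) to two-component spinors, keeping $m$ for
later use. For a vector $a$ let $\hat a=a^0+\vec\sigma\cdot\vec a$ and
$\check a=a^0-\vec\sigma\cdot\vec a$. Let $c',s'$ and $c_\gamma,s_\gamma$ be
the cosines and sines of $\theta'/2$ and $\theta_\gamma/2$. The neutrino spinor
and the helicity spinors along the photon direction are the columns
\[
u(z)=\begin{pmatrix}-\sqrt{k^-}\,z^{-1/2}\\ \sqrt{k^+}\,z^{1/2}\end{pmatrix},
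\qquad
\chi_+=\begin{pmatrix}c_\gamma\\ s_\gamma\end{pmatrix},\qquad
\chi_-=\begin{pmatrix}-s_\gamma\\ c_\gamma\end{pmatrix}.
\]
The left-handed part of the final lepton spinor with helicity $j=\mp$ enters
as the row $v_\mp=(E'\pm|\vec k'|)^{1/2}\,\xi_\mp$, where
\[
\xi_-(z)=(-s'z^{1/2},\ c'z^{-1/2}),\qquad
\xi_+(z)=(c'z^{1/2},\ s'z^{-1/2}).
\]
Define
\[
a=\xi_-\chi_-=s's_\gamma z^{1/2}+c'c_\gamma z^{-1/2},\qquad
b=\xi_-\chi_+=s'c_\gamma z^{-1/2}(\tau-z),
\]
and $\bar a(z)=a(1/z)$, $\bar b(z)=b(1/z)$.

For the photon helicities $h=\pm$ we choose $\varepsilon_\pm^0=0$ and
$\vec\sigma\cdot\vec\varepsilon_\pm^{\,*}=\sqrt2\,\chi_\mp\chi_\pm^T$. Then
\[
k'\cdot\varepsilon_+^*=\sqrt2\,|\vec k'|\,a\bar b,\qquad
k'\cdot\varepsilon_-^*=\sqrt2\,|\vec k'|\,\bar ab,\qquad
\check r=2E_\gamma\,\chi_-\chi_-^T .
\]
The numerator of the first term of (\ref{amp}) is
$2v_j[2k'\cdot\varepsilon^*+(\vec\sigma\cdot\vec\varepsilon^{\,*})\check r]
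\hat Hu$. With $V_h^\mu=\varepsilon^*_{h\nu}C^{\nu\mu}$ we obtain
\begin{equation}\label{two}
A_{jh}=\frac{N_{jh}}{d}+2v_j\hat V_hu,\qquad
d=2k'\cdot r=2E_\gamma\bigl(E'-|\vec k'|+2|\vec k'|\,b\bar b\bigr),
\end{equation}
\begin{equation}\label{N}
N_{j+}=4\sqrt2\,|\vec k'|\,a\bar b\;v_j\hat Hu,\qquad
N_{j-}=4\sqrt2\,v_j\bigl(|\vec k'|\,\bar ab+E_\gamma\chi_+\chi_-^T\bigr)\hat Hu .
\end{equation}

The Ward identity does not restrict $V_h$. Indeed, adding
$-\varepsilon_h^\nu\,\delta V^\mu$ to $C^{\nu\mu}$ preserves it and shifts
$V_h$ by $\delta V$. Lorentz covariance does not restrict $V_h$ either, since
no proper Lorentz transformation other than the identity fixes $p,p',r$. So
$\hat V_h$ is an arbitrary $2\times2$ matrix for each $h$ and each pair of
nucleon spins. The hadronic term in (\ref{two}) contains only $z^{-1}$, $1$ and
$z$. For $m=0$ only $v=v_-$ survives, and the three coefficients are arbitrary.

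For $m=0$ consider the vector $Y=(Y_+,Y_-)$ given on the unit circle by
\[
Y_+=2\sqrt{E'E_\gamma}\;b\,A_{-+},\qquad
Y_-=2\sqrt{E'E_\gamma}\;b\,A_{--}^{\,*}.
\]
Since $m_*^2=4E'E_\gamma b\bar b$, we have $\|Y\|^2=F$. By (\ref{two}) and
(\ref{N}),
\begin{align}
Y_+&=\frac{4E'}{\sqrt{E_\gamma}}\;a\,\xi_-\hat Hu
+4\sqrt{E'E_\gamma}\;b\;v\hat V_+u,\label{Yp}\\
Y_-^*&=\frac{4}{\sqrt{E_\gamma}}\,
\bigl(E'\bar a\,\xi_-+E_\gamma\chi_-^T\bigr)\hat Hu
+4\sqrt{E'E_\gamma}\;\bar b\;v\hat V_-u .\label{Ym}
\end{align}
Hence
\begin{equation}\label{cubic}
Y(z)=z^{-3/2}\,(y_0+y_1z+y_2z^2+y_3z^3),
\end{equation}
and this formula continues $Y$ off the circle. In particular, $Y_-(\tau)^*$ is
the right-hand side of (\ref{Ym}) at $z=1/\tau$. Because $b(\tau)=0$, the value
$Y(\tau)$ does not depend on $C$. Conversely, two functions (\ref{cubic}) with
the same value at $\tau$ differ by $b$ times a combination of $z^{-1},1,z$, and
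a change of $V_h$ produces any such difference. Thus the admissible tensors
give exactly the functions (\ref{cubic}) with the prescribed $Y(\tau)$.

Next we show that $\|Y(\tau)\|^2=R$. Put
$x^2=\sin\theta'/\sin\theta_\gamma=\lambda E_\gamma/E'$. Substitution gives
\[
\xi_-(\tau)=x\chi_-^T,\qquad a(\tau)=x,\qquad
x\,\xi_-(1/\tau)=(-s'^2/s_\gamma,\ c'^2/c_\gamma).
\]
For a column $f=(f_1,f_2)^T$ let $\tilde f$ be the row $(-f_2,f_1)$, and define
\[
f_+=\bigl(\sqrt{r^+},\ \sqrt{r^-}\bigr)^T,\qquad
f_-=\bigl(l^+/\sqrt{r^+},\ l^-/\sqrt{r^-}\bigr)^T .
\]
Then (\ref{Yp}) and (\ref{Ym}) become
\begin{equation}\label{val}
Y_+(\tau)=2\sqrt2\,\lambda\,\tilde f_+\hat Hu(\tau),\qquad
Y_-(\tau)^*=2\sqrt2\,\tilde f_-\hat Hu(1/\tau).
\end{equation}
We have $\Delta=k-l$ and $\hat k(z)u(z)=0$, so that for all $z$
\[
\hat\Delta u(z)=-\hat l(z)u(z),\qquad
\hat l(z)=\begin{pmatrix}l^+&r_\perp+k_\perp/z\\
r_\perp+k_\perp z&l^-\end{pmatrix}.
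\]
The relations $\tau=k'^+/(\lambda r^+)=\lambda r^-/k'^-$ give
$\hat l(\tau^{\pm1})=f_\pm f_\mp^T$. Therefore
\[
\hat\Delta u(\tau^{\pm1})=-\beta_\pm f_\pm,\qquad
\beta_\pm=f_\mp^T\,u(\tau^{\pm1}),
\]
and the coefficients obey
\begin{equation}\label{beta}
\beta_-^2=\frac{\bigl(\sqrt{k^+k'^-}-\sqrt{k^-k'^+}\bigr)^2}{\lambda}
=\frac{Q^2}{\lambda},\qquad \beta_+\beta_-=T .
\end{equation}
The last equality is the identity $u(1/z)^T\hat l(z)u(z)=2k\cdot l=T+m_*^2$,
continued to $z=\tau$, where $m_*^2=0$.

The spinors $u=u(\tau^{\pm1})$ are real and satisfy $uu^T=\check K_\pm$.
Omitting the subscript $\pm$, we find
\[
\beta^2ff^T=\hat\Delta\check K\hat\Delta=T(\hat K-g\hat\Delta),
\qquad\mbox{hence}\qquad
\beta^2\tilde f^{\,T}\tilde f=T(\check K-g\check\Delta).
\]
The squared elastic amplitude for lepton momenta $k_1$ and $k_2=k_1-\Delta$ is
the spin average of $4\,{\rm tr}(\hat H^\dagger\check k_2\hat H\check k_1)$. By
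Lorentz invariance it equals the polynomial $B(k_1^0,T)$ whenever both vectors
are null. The vectors $k_1=K/g$ and $k_2=K/g-\Delta$ are null, by the
definition of $g$. Consequently
\[
\|2\tilde f\hat Hu\|^2=\frac{Tg^2}{\beta^2}\,B(K^0/g,T),
\]
and the case $g=0$ follows by continuity. Together with (\ref{val}) and
(\ref{beta}) this gives $\|Y_\pm(\tau)\|^2=R_\pm$.

We can now prove that the conditions are necessary. By (\ref{cubic}), $F$ has
degree at most three. Both $z^{3/2}Y(z)$ and $z^{3/2}Y(1/z)$ are polynomials,
so the logarithms of their norms are subharmonic. At $z=\rho$ these logarithms
do not exceed their Poisson integrals. Since ${\cal P}$ is even in $\varphi$,
\[
\rho^3\|Y(\rho)\|^2\le G,\qquad \rho^3\|Y(1/\rho)\|^2\le G .
\]
One of the points $\rho^{\pm1}$ is $\tau$, and it gives the first inequality
(\ref{main}). The other point and the Schwarz inequality give the second,
because $\sum_nF_n\tau^n=\bigl(Y(1/\tau),Y(\tau)\bigr)$.

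To prove sufficiency, note that for $F\equiv0$ the conditions mean $R=0$, and
we may take $Y=0$. Otherwise the Fej\'er--Riesz theorem \cite{sz} gives
$F=|\psi|^2$ on the circle, where $\psi$ is a polynomial of degree at most
three with no zeros in $|z|<1$. For such a polynomial $\ln|\psi|$ equals its
Poisson integral, so $|\psi(\rho)|^2=G$. The functions
\[
\psi_1(z)=z^{-3/2}\psi(z),\qquad \psi_2(z)=\psi_1(1/z^*)^*
\]
are of the form (\ref{cubic}), and each has squared modulus $F$ on the circle.
One of the numbers $|\psi_1(\tau)|^2$, $|\psi_2(\tau)|^2$ equals $G/\rho^3$,
and their product is $|\sum_nF_n\tau^n|^2$. So (\ref{main}) says that $R$ lies
between them. Choose $\delta$ with
$|\psi_1(\tau)|^2\cos^2\delta+|\psi_2(\tau)|^2\sin^2\delta=R$, and choose
orthonormal vectors $e_1,e_2$ in the space of polarizations. The function
$e_1\psi_1\cos\delta+e_2\psi_2\sin\delta$ has squared norm $F$ on the circle
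and $R$ at $z=\tau$. A constant unitary matrix takes its value at $\tau$ into
the prescribed $Y(\tau)$, and the resulting function comes from an admissible
tensor. This completes the proof.

Let us turn to the observables. At fixed $E,T,E_\gamma,\kappa$ the mass of
$e^{-*}$, its angle to the beam and the electron--photon angle are functions of
$\varphi$. A moment of any of them, a bin or an experimental cut is therefore
described by a bounded weight $w(\varphi)\ge0$. For $\av w>0$ the optimal bound
is
\begin{equation}\label{opt}
\av{w\|A\|^2}\ge\frac{R}{t^T\Gamma^{-1}t},\qquad
\Gamma_{n'n}=\av{\frac{w\,z^{n-n'}}{m_*^2}},\qquad t_n=\tau^{n-3/2},
\end{equation}
where $n,n'=0,\dots,3$. Indeed, the left-hand side is the positive definite
form $\sum\Gamma_{n'n}(y_{n'},y_n)$, and the only constraint is
$\sum t_ny_n=Y(\tau)$. The minimum is reached at
$y_n=Y(\tau)(\Gamma^{-1}t)_n/(t^T\Gamma^{-1}t)$. The $4\times4$ matrix $\Gamma$
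is purely kinematic.

For the cross section and the first two moments of the mass there are closed
expressions:
\begin{align}
\av{\|A\|^2}&\ge\frac{\rho^3R}{m_+m_-},\label{b0}\\
\av{m_*\|A\|^2}&\ge\frac{2\rho^3R}{m_++m_-},\label{b1}\\
\av{m_*^2\|A\|^2}&\ge\frac{R}{\tau^3+\tau+\tau^{-1}+\tau^{-3}}.\label{b2}
\end{align}
The last one is (\ref{opt}) with $\Gamma=1$ and is optimal. The first two
follow from (\ref{main}) and Jensen's inequality,
\[
m_+m_-\av{w\|A\|^2}=\av{{\cal P}wF}\ge G\exp\av{{\cal P}\ln w},
\]
since $\exp\av{{\cal P}\ln m_*}=\sqrt S\,(1-\rho^2)=2m_+m_-/(m_++m_-)$. The
bound (\ref{b0}) is optimal, because the constant $F=\rho^3R$ satisfies
(\ref{main}). The bound (\ref{b1}) is weaker than (\ref{opt}) with $w=m_*$, but
simpler.

In particular, at order $\alpha$ the mean mass of $e^{-*}$ per quasielastic
event with transfer $T$, events without a photon being counted with $m_*=0$,
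obeys
\begin{equation}\label{mean}
\overline{m_*}\ \ge\ \frac{\alpha}{\pi B(E,T)}
\int dE_\gamma\,d\kappa\ \frac{\rho^3R}{m_++m_-}.
\end{equation}
The integration region is $0<E_\gamma<E-T/2M$ and
\[
\max\bigl(E-E',\,\bigl||\vec\Delta|-E_\gamma\bigr|\bigr)<\kappa<
\min\bigl(E+E',\,|\vec\Delta|+E_\gamma\bigr).
\]
The right-hand side of (\ref{mean}) contains only the elastic cross section.
The proofs of the inequalities (\ref{main}) and (\ref{opt})--(\ref{b2}) did not
use the explicit form (\ref{born}). To first order in the electric charge they
therefore hold for any unpolarized target and any hadronic final state, summed
at fixed total momentum with $T>0$. In that case $B$ is built from the
non-radiative structure functions $W_{1,2,3}$.

As a check, let $\theta'\to\theta_\gamma$ and put $X=E'/l^0$. Then $\tau\to1$,
$g_\pm\to1$, $K^0_\pm\to E$, $Q^2\to XT$ and $\lambda\to X/(1-X)$, so that
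\[
R\to2\,\frac{1+X^2}{1-X}\,B(E,T).
\]
This is the usual splitting function. At the same time
$m_+m_-=2E'E_\gamma|\cos\theta'-\cos\theta_\gamma|$ vanishes linearly in
$\kappa$. By (\ref{b0}), the cross section at $m=0$ without an angular cut is
therefore infinite for every hadronic tensor. For the total rate, and for muons
in place of electrons, we have to restore the lepton mass.

For $m>0$ the denominator in (\ref{two}) can still be written as
$d=S|1-\rho z|^2$. Now $S$ and $0<\rho<1$ are defined by
\[
S(1\pm\rho)^2=2E_\gamma\bigl[E'-|\vec k'|\cos(\theta'\pm\theta_\gamma)\bigr].
\]
Let a superscript $(n)$ denote the coefficient of $z^n$. The numerator
(\ref{N}) contains only $z^{-2},\dots,z^2$, and
$1/d=\sum_n\rho^{|n|}z^n/[S(1-\rho^2)]$. The lepton term $L=N/d$ thus has the
harmonics
\[
L^{(n)}=\frac{1}{S(1-\rho^2)}\sum_{i=-2}^{2}\rho^{|n-i|}N^{(i)} .
\]
The hadronic term has no harmonics with $|n|\ge2$. Hence \emph{all but three
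harmonics of the complete amplitude are given exactly by the elastic current:}
\[
A^{(\pm n)}=\frac{\rho^{\,n}N(\rho^{\mp1})}{S(1-\rho^2)},\qquad n\ge2 .
\]
These harmonics form a gauge invariant part of the diagram used in
ref.~\cite{efr}. Parseval's identity gives
\begin{equation}\label{massive}
\av{\|A\|^2}=\Lambda+\sum_{n=-1}^{1}\|A^{(n)}\|^2,\qquad
\Lambda=\frac{\rho^4\bigl(\|N(\rho)\|^2+\|N(1/\rho)\|^2\bigr)}
{S^2(1-\rho^2)^3}.
\end{equation}
For $m=0$ the sum can be made to vanish, so $\Lambda$ coincides with the
right-hand side of (\ref{b0}).

For $m>0$ the two lepton helicities share the same matrix $\hat V_h$, and the
bound can be raised. Write $v_j=(v_{j,1}z^{1/2},\,v_{j,-1}z^{-1/2})$. The
determinant of $v_{j,n}$ has modulus $m\neq0$, so the diagonal elements of
$\hat V_h$ can cancel $L^{(0)}_{jh}$ for both $j$. Each harmonic $n=\pm1$
involves one off-diagonal element, and can be shifted only along the vector
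$(v_{+,n},v_{-,n})$. The orthogonal component remains. \emph{The optimal bound
for a massive lepton is therefore}
\begin{equation}\label{massopt}
\av{\|A\|^2}\ge\Lambda+\sum_{h=\pm}\ \sum_{n=\pm1}
\frac{\bigl\|v_{-,n}L^{(n)}_{+h}-v_{+,n}L^{(n)}_{-h}\bigr\|^2}
{v_{+,n}^2+v_{-,n}^2}.
\end{equation}

Weights can be included as well. The product $d\,A$ contains only
$z^{-2},\dots,z^2$ and equals $N$ at $z_1=\rho$ and $z_2=1/\rho$. Minimizing as
in (\ref{opt}), now under two constraints, we get
\begin{equation}\label{massw}
\av{w\|A\|^2}\ge\sum_{i,i'=1}^{2}\bigl[(Z\Omega^{-1}Z^T)^{-1}\bigr]_{ii'}\,
\bigl(N(z_i),N(z_{i'})\bigr),
\end{equation}
where $\Omega_{n'n}=\av{wz^{n-n'}/d^2}$, $Z_{in}=z_i^{\,n}$ and
$n,n'=-2,\dots,2$. We do not claim that (\ref{massw}) is optimal.

The term $\Lambda$ contains the whole logarithm of the lepton mass. To see
this, fix $E,T,E_\gamma$, and suppose that $V_h$ is bounded and that the
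configuration $\theta'=\theta_\gamma$ does not lie on the axis. By (\ref{two}),
\[
d\ge4E_\gamma|\vec k'|\,|b|^2,\qquad
d\ge4E_\gamma\bigl[2|\vec k'|(E'-|\vec k'|)\bigr]^{1/2}|b| .
\]
With (\ref{N}) this gives $\|L\|\le{\rm const}/|b|$, uniformly as $m\to0$.
Further,
\[
|b|^2=\sin^2\frac{\theta'-\theta_\gamma}{2}
+\sin\theta'\sin\theta_\gamma\sin^2\frac\varphi2 ,
\]
so each $\|A^{(n)}\|$ grows at most as $|\ln|\theta'-\theta_\gamma||$. The
integral over $\kappa$ of the sum in (\ref{massive}) thus stays bounded as
$m\to0$.

The strength of the bounds can be seen in a solvable case. Take an infinitely
heavy point target with $H^\mu\propto(1,\vec0\,)$, for which $V_h=0$, and a
photon of any energy with $h=+$. (Our lower bounds hold for each photon
helicity separately.) Up to a factor independent of the photon direction, the
amplitude tends to $a/b$ as $m\to0$. At fixed electron momentum, the exact
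average of its square over the photon directions is $\ln(4E'^2/m^2)-2$, up to
terms vanishing with $m$. For $\tau>1$,
\[
\frac ab=\cot\frac{\theta_\gamma}{2}
+\frac{2}{\sin\theta_\gamma}\sum_{n\ge1}\Bigl(\frac z\tau\Bigr)^n ,
\]
and the region $\tau<1$ is obtained by reversing the axis. The harmonic $n=0$
contributes $\ln(4/\sin^2\theta')-1$ to the average, and $n=\pm1$ contribute
$1$ each. So $\Lambda$ supplies the fraction
\[
1-\frac{1+\ln(4/\sin^2\theta')}{\ln(4E'^2/m^2)-2}
\]
of the exact rate. This is $82\%$ for an electron with $E'=0.5$~GeV and
$\theta'=90^\circ$. The first moment of the mass has no collinear logarithm and
tests wide angles. Its exact value is proportional to the average of
$|a|^2/|b|$, which is $4/3$. At $\theta'=90^\circ$ the bound (\ref{b1}) gives
\[
2\sqrt2\int_{1/\sqrt2}^{1}\frac{1-s_\gamma^2}{s_\gamma^4}\,ds_\gamma
=\frac43\,(\sqrt2-1),
\]
or $41\%$ of the exact value.

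The results are lower bounds, and we have not evaluated their integrals
numerically for the nucleon. No upper bound on the rate follows from the same
assumptions, because $V_h$ may be arbitrarily large. Further information on
$C$, such as unitarity or the Low theorem at small $E_\gamma$, can strengthen
the bounds. In the opposite direction, a measured distribution $F$ confines the
combination (\ref{R}) of elastic form factors from both sides, by (\ref{main}).

Finally we return to heavy neutrinos. The bounds above prove that massive
$e\gamma$ states are produced at order $\alpha$. In ref.~\cite{efr} it was
argued that CP invariance then requires similar neutrino states in
$e^-+p$ collisions. This does not follow. CP relates (\ref{reac}) to the
reaction of the antiparticles, and time reversal relates it to
$e^-+p+\gamma\to\nu_e+n$. In both, the off-shell particle is still the charged
lepton.

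The usual mixing scheme \cite{shr} gives a counterexample. Put
$\nu_e=\sqrt{1-U^2}\,\nu+U\nu_s$ in (\ref{lag}), where $U$ is real, $\nu$ is
massless and $\nu_s$ has any mass. The vertex conserves CP for every $U$. Our
bounds on cross sections are multiplied by $1-U^2$, whereas the cross section
of $e^-+p\to\nu_s+n$ is proportional to $U^2$ and can be arbitrarily small. For
lifetimes above 50~ns, experiment limits $U^2$ at the level of $10^{-9}$ over
most of the mass range 144--462~MeV \cite{na62}, far below $\alpha$. Thus the
elastic cross section forces a definite minimum on the mass spectrum of the
off-shell electron, but it fixes neither the masses nor the production rate of
sterile neutrinos.

\begin{thebibliography}{99}
\bibitem{efr} V.P.~Efrosinin, \emph{What are the neutrino masses},
arXiv:0904.0542.
\bibitem{low} F.E.~Low, Phys. Rev. \textbf{110}, 974 (1958).
\bibitem{tom1} O.~Tomalak, Q.~Chen, R.J.~Hill and K.S.~McFarland,
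Nature Commun. \textbf{13}, 5286 (2022), arXiv:2105.07939.
\bibitem{tom2} O.~Tomalak, Q.~Chen, R.J.~Hill, K.S.~McFarland and C.~Wret,
Phys. Rev. D \textbf{106}, 093006 (2022), arXiv:2204.11379.
\bibitem{tom3} O.~Tomalak, arXiv:2509.24011.
\bibitem{cor} C.~Corian\`o, arXiv:2612.32836.
\bibitem{ly} T.D.~Lee and C.N.~Yang, Phys. Rev. \textbf{126}, 2239 (1962);
A.~Pais, Ann. Phys. \textbf{63}, 361 (1971).
\bibitem{bmk} A.V.~Belitsky, D.~M\"uller and A.~Kirchner,
Nucl. Phys. B \textbf{629}, 323 (2002).
\bibitem{cmms} P.~Cziffra, M.H.~MacGregor, M.J.~Moravcsik and H.P.~Stapp,
Phys. Rev. \textbf{114}, 880 (1959).
\bibitem{sz} G.~Szeg\H o, \emph{Orthogonal Polynomials}
(AMS, New York, 1959), Chapters I, X and XI.
\bibitem{mei} N.N.~Meiman, Sov. Phys. JETP \textbf{17}, 830 (1963).
\bibitem{calkul} F.A.~Berends, R.~Kleiss, P.~De~Causmaecker, R.~Gastmans and
T.T.~Wu, Phys. Lett. B \textbf{103}, 124 (1981).
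\bibitem{ls} C.H.~Llewellyn Smith, Phys. Rept. \textbf{3}, 261 (1972).
\bibitem{shr} R.E.~Shrock, Phys. Lett. B \textbf{96}, 159 (1980).
\bibitem{na62} E.~Cortina Gil et al. (NA62),
Phys. Lett. B \textbf{807}, 135599 (2020), arXiv:2005.09575.
\end{thebibliography}

\end{document}
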